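# Self-similar closure of an air neck in a viscous liquid: a classification of point singularities without axial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Air dragged into a viscous liquid can break as a round thread or as a flat sheet. Existing similarity theories of these events prescribe the form of the cross-section. Here we let the cross-section evolve by the full planar Stokes equations, with surface tension and an ambient compressive stress. We determine every way in which it can shrink to a point, for arbitrary smooth initial shapes and without a scaling ansatz. The neck becomes an ellipse of size $\tau$, a flat ellipse of width $\tau\ln(1/\tau)$, or a "zipper" of width $\tau^{1/p}$ and thickness $\tau^{1+1/p}$. Here $\tau$ measures the time to closure and $p\ge2$ is an integer. All scaling functions are found in closed form, all classes occur, and the two-sided zipper with $p=2$ is stable. We also show that a flat sheet of finite width can close at one instant only if it is exactly elliptical.

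---

The modern study of self-similar breakup began in 1993 with Hele-Shaw necks and liquid threads [1, 2]. For an axisymmetric air neck in a viscous liquid, the radius vanishes linearly in time [3]. The corresponding similarity solutions and their stability are known [4], and they have recently been organized by renormalization-group methods [5].

Less is known when axial symmetry is lost. Nakazato, Yamagishi and Okumura [6] observed that air entrained by a disk in a Hele-Shaw cell breaks as a sheet whose thickness is linear in time. They assumed a sheet of fixed width, inserted a scaling ansatz into a one-dimensional model of the air flow, and obtained a formal power series. They also pointed out that the universality classes of such singularities had not been classified. Later experiments found a change from sheets to cones [7] and several scaling regimes after breakup [8].

The cross-section of a slender bubble obeys, to leading order, a planar Stokes problem [9]. This problem has exact solutions given by special conformal maps [10–12]. They include shrinking ellipses, and contracting bubbles that develop near-cusps or touch themselves. To our knowledge, the closure of a general shape has not been determined.

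Here we classify all point closures of the planar problem. The exponents, the profiles and self-similarity itself are derived from the equations. The method rests on one holomorphic function that stays regular through the singularity, and whose Taylor series at the closing point fixes the possible exponents.

## I. RESULTS

### A. Setting

By the *neck* we mean a bounded, simply connected region of the complex $w$ plane with smooth boundary. It contains inviscid air at zero pressure. The liquid outside obeys the Stokes equations with viscosity $\eta$, and the surface tension is $\gamma>0$.

Far away the liquid does not rotate, and its principal compressive stresses are $P\pm|G|$. The pressure $P(t)$ and the complex strain parameter $G(t)$ are continuous, with $P>|G|$. A uniform flow only translates the neck.

We consider solutions that are smooth in space and $C^1$ in time for $0\le t<t_c$, and set $\tau=(t_c-t)/2\eta$. The liquid is the image of $|\zeta|>1$ under a conformal map

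$$f(\zeta,t)=a+\alpha\Big(\zeta+\sum_{k\ge1}b_k\zeta^{-k}\Big),\tag{1}$$

where $\alpha>0$ is comparable to the diameter of the neck. The neck has *degree at most* $k_0$ if $b_k=0$ for $k>k_0$. This property is preserved. The coefficients then obey ordinary differential equations for as long as the boundary is smooth and simple [11, 12].

### B. Dynamics of the neck

Let $K(m)$ be the complete elliptic integral of the first kind with modulus $m$, and let $c_j=4^{-j}\binom{2j}{j}$. The sign $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants.

**Theorem 1 (classification).** *Suppose the diameter of the neck tends to zero as $t\to t_c$. Then one of two alternatives holds.*

*(i) Elliptic class. The neck is asymptotic to an ellipse of fixed orientation with semi-axes $(2\gamma/\pi)(1\pm m)K(m)\tau$, for some $0\le m<1$.*

*(ii) Flat classes. The neck flattens along a fixed direction. Let $2\ell$ be its width, $Y\in[-1,1]$ the scaled position along it, $2h$ its thickness, and $\Pi>0$ the ambient compressive stress across it at $t_c$. Then, uniformly in $Y$,*

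$$h=\Pi\tau\ell\left[\sqrt{1-Y^2}\,R(Y)+o(1)\right].\tag{2}$$

*Up to $Y\to-Y$, the pair $(\ell,R)$ is one of the following, with a constant $B>0$.*

| Class | Width | $R(Y)$ |
|---|---|---|
| Logarithmic | $\ell\simeq\dfrac{2\gamma}{\pi}\tau\ln\dfrac1\tau$ | $1$ |
| Two-sided zipper, $p=2,4,\dots$ | $\ell^p\simeq\dfrac{\Pi\tau}{Bc_{p/2}}$ | $\displaystyle\sum_{j=0}^{p/2-1}\frac{c_j(1-Y^{p-2j})}{(p+1)c_{p/2}}$ |
| One-sided zipper, $p=2,3,\dots$ | $(2\ell)^p\simeq\dfrac{(p+1)\Pi\tau}{(2p+1)Bc_p}$ | $\displaystyle\sum_{j=0}^{p-1}\frac{c_j\left[1-\left(\frac{1+Y}{2}\right)^{p-j}\right]}{(2p+1)c_p}$ |

*At a sharp end, meaning one where $R=0$, the radius of curvature satisfies $\ln(\ell/\rho_{\rm tip})\simeq2\pi\eta V/\gamma$. Here $V=\ell/[p(t_c-t)]$ for a two-sided zipper, and $V$ is twice this for a one-sided zipper.*

The simplest zipper is two-sided with $p=2$:

$$\ell\simeq\sqrt{2\Pi\tau/B},\qquad \frac{h}{\Pi\tau\ell}\to\frac23(1-Y^2)^{3/2}.\tag{3}$$

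**Theorem 2 (existence and stability).** *(a) For constant $P$ and $G=0$, every class in Theorem 1 occurs, for every listed $p$. (b) Among necks of degree at most any given $k_0$, with no symmetry imposed, the initial shapes leading to (3) form an open set. So do those leading to the elliptic class.*

**Theorem 3 (sheets of finite width).** *If the neck converges to a straight segment of positive length, it was an ellipse at all earlier times. For constant $P$ and $G=0$, an ellipse with focal half-distance $e$ and $m=|b_1|>0$ conserves*

$$\ell_c=e-\frac{2\gamma}{\pi P}\int_m^1\frac{K(\mu)}{\sqrt\mu}\,d\mu.\tag{4}$$

*If $\ell_c>0$, it closes on a segment of length $2\ell_c$, with central thickness $2h\simeq P\ell_c(t_c-t)/\eta$. If $\ell_c=0$ it is in the logarithmic class, and if $\ell_c<0$ it is in the elliptic class.*

### C. Theory

We rescale time so that $2\eta=1$. Brackets $\langle\cdot\rangle$ denote the mean over $\omega=e^{i\theta}$. The operator $\mathcal P$ keeps the negative powers of a Laurent series. We write $g^*(\zeta)=\overline{g(1/\bar\zeta)}$, and $C,c$ for positive constants.

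We use three classical facts [13]: the area theorem $\sum k|b_k|^2\le1$, the distortion bound $|f'|\ge\alpha(1-|\zeta|^{-2})$, and Koebe's growth theorem.

#### 1. Governing equations

This formulation is standard [10–12]. The velocity is $\frac12(W-w\overline{W'}-\overline\Psi)$ and the pressure is $-\operatorname{Re}W'$. The functions $W=-Pw+O(1)$ and $\Psi=2Gw+O(1)$ are holomorphic in the liquid. The ambient compressive stress across the real axis is $P-\operatorname{Re}G$.

Put $D=\zeta f'$, so that $n=D/|D|$ is the unit normal. The stress condition is

$$W+w\overline{W'}+\overline\Psi=2\gamma n.\tag{5}$$

The boundary therefore moves with velocity $W-\gamma n$, and the kinematic condition becomes

$$f_t+\gamma DI=W(f),\qquad I(\zeta)=\Big\langle\frac{\zeta+\omega}{\zeta-\omega}\,\frac1{|D(\omega)|}\Big\rangle .\tag{6}$$

We choose the uniform flow so that $\langle W(f)\rangle=0$. Expanding at infinity gives

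$$\dot\alpha=-\alpha\big(P+\gamma\langle1/|D|\rangle\big),\qquad \dot a=-2\gamma\alpha\langle\omega/|D|\rangle.\tag{7}$$

Jensen's inequality gives $\dot\alpha\le-\gamma$, so $t_c$ is finite. Also $|\dot a|\le2|\dot\alpha|$. When $\alpha\to0$ we take the closing point as origin, so that $|a|\le2\alpha$.

On the unit circle, the conjugates of (5) and (6) give $(\partial_t+\gamma\zeta I\partial_\zeta)f^*=-f^*W'(f)-\Psi(f)$. Hence $Q=f^*f'=\sum q_k\zeta^k$ satisfies Hopper's equation

$$Q_t+\gamma(\zeta IQ)'=-\Psi(f)f'.\tag{8}$$

#### 2. Decay of the higher harmonics

Let $\chi_{t_0,t}$ be the flow of $\dot\zeta=\gamma\zeta I$. Since $\operatorname{Re}I>0$, it maps $|\zeta|>1$ univalently into itself. By (7), its derivative at infinity is

$$\lambda=\frac{\alpha(t_0)}{\alpha(t)}\exp\Big(-\int_{t_0}^tP\,dt\Big).$$

Integrate (8), at times $t'\in[t_0,t]$, against $\chi_{t',t}^{-k-1}$. This function is constant along the flow. For $k\ge2$ it annihilates the right-hand side, which is holomorphic outside the circle and $O(\zeta)$ at infinity. Thus

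$$q_k(t)=\frac1{2\pi i}\oint\chi_{t_0,t}(\zeta)^{-k-1}Q(\zeta,t_0)\,d\zeta,\qquad k\ge2.\tag{9}$$

Fix $t_1>0$. On the unit circle $|\chi_{0,t_1}|\ge\rho$ for some $\rho>1$. Koebe's theorem gives $|\chi_{t_1,t}(\zeta)|\ge\lambda(|\zeta|-1)^2/|\zeta|$. Composing the two flows, we get $|\chi_{0,t}|\ge c/\alpha$, and so $|q_k|\le(C\alpha)^{k+1}$.

Now $\alpha\bar b_k$ is the coefficient of $\zeta^k$ in $Q/f'$. By the distortion bound, the coefficient of $\zeta^{-j}$ in $\alpha/f'$ is at most $C2^j$. Therefore, for small $\alpha$,

$$|b_k|\le(C\alpha)^{k-1},\qquad k\ge1.\tag{10}$$

From now on, errors in Laurent series are measured in the submultiplicative norm $\|g\|=\sum|g_k|2^{|k|}$. It controls all derivatives near the unit circle.

#### 3. A function that stays regular

For $w$ in the air, consider the Cauchy transform (compare [12])

$$S(w,t)=\frac1{2\pi i}\oint\frac{Q\,d\zeta}{f-w}.$$

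By (10) we may move the contour to $|\zeta|=c/\alpha$. This shows that $S$ is holomorphic and bounded on a disc about $a$ of *fixed* radius. The Plemelj formula gives

$$f^*=S(f)+N,\tag{11}$$

where $N$ has only negative powers of $\zeta$. In particular $S(a)=\bar a+O(\alpha^2)$ and $S'(a)=\bar b_1+O(\alpha)$.

To bound $S_t$, place the origin at $a$ for the moment. The function $\Omega=W(f)+Pf$ has only negative powers, and (5) reads

$$\Omega-2Pf+f\,\overline{\Omega'/f'}+\overline{\Psi(f)}=2\gamma n .$$

On the circle, $\alpha\overline{\Omega'/f'}$ contains only powers $\zeta^j$ with $j\ge2$, with coefficients at most $C2^j\|\Omega\|_{L^2}$. By (10), for $k\ge0$ the coefficient of $\zeta^{-k}$ in the third term is at most $(C\alpha)^{k+1}\|\Omega\|_{L^2}$. Applying $\mathcal P$ shows first that $\|\Omega\|_{L^2}\le C$, and then that

$$W(f)=2\gamma\mathcal Pn-P\alpha\zeta+\alpha(Pb_1-2\bar G)/\zeta+O(\alpha^2).\tag{12}$$

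Taking the mean instead shows that the constant term of $\Psi$ is $\Psi_0=2\gamma\langle\bar n\rangle+O(\alpha)$. It tends to zero by dominated convergence, because $D/\alpha=\zeta-b_1/\zeta+O(\alpha)$ is asymptotically odd.

Integrating (8) against $1/(f-w)$ and using (6) gives

$$S_t=-\frac1{2\pi i}\oint\left[\frac{W(w')\,\bar w'}{(w'-w)^2}+\frac{\Psi(w')}{w'-w}\right]dw'.$$

We may replace $\bar w'$ by $S(w')$, since $WN$ is bounded and holomorphic in the liquid. We then move the contour to a circle of fixed radius, on which $W=-Pw'+O(\alpha)$. The result is

$$S_t=P(wS)'-2Gw+o(1)\tag{13}$$

uniformly on a fixed disc. Restoring the origin changes this by $O(\alpha)$.

Thus $S$ has a holomorphic limit $S_c$ with $S_c(0)=0$, and $b_1$ converges. We rotate the axes so that $b_1\to m\in[0,1]$. If $m<1$, then (7) and (10) give $\dot\alpha\to-(2\gamma/\pi)K(m)$, which proves alternative (i).

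Suppose now that $m=1$. With $\bar S(w)=\overline{S(\bar w)}$, define

$$E(w)=\bar S(S(w))-w,\qquad \sigma=-E'/4 .$$

At $t_c$, either $\sigma\equiv0$, in which case we put $B=0$, or $\sigma=-Bw^p+O(w^{p+1})$ with $p\ge1$ and $B\ne0$.

The number $B$ is real. Indeed, at $t_c$ the map $w+E(w)$ is the second iterate of $w\mapsto\overline{S_c(w)}=\bar w+\cdots$. The two maps therefore commute, and comparing their compositions at order $p+1$ gives $B=\bar B$.

For $w=O(\alpha)$, Eq. (13) gives $S=S_c+o(\tau)$ and $S'=S_c'-2(P-G)\tau+o(\tau)$. Therefore

$$\sigma=\Pi\tau-Bw^p+o(\varepsilon),\qquad\varepsilon=\tau+|B|\alpha^p.\tag{14}$$

#### 4. Shape of a flat neck

From here on we set $\ell=2\alpha$, which is the half-width to leading order. The estimates of this subsection hold along any sequence of necks with the following property.

**(H)** $\alpha\to0$, $b_1\to1$, and (10) holds. Moreover $\sigma(a+v)=s(v)+o(\varepsilon)$ for $|v|\le5\alpha$, where $\varepsilon\to0$ and $s$ is a polynomial of bounded degree and of size $O(\varepsilon)$ there.

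Expand a primitive of $s$ in Chebyshev polynomials, $\mathcal V(v)=\sum_{k\ge1}h_kT_k(v/\ell)$. Define the polynomial $r$ by

$$\ell\sin\theta\;r(\ell\cos\theta)=\sum h_k\sin k\theta .$$

The standard Chebyshev integrals, applied to each $T_k$, give

$$r(v)=\Big\langle\frac{\mathcal V(v)-\mathcal V(\ell\cos\theta)}{v-\ell\cos\theta}\Big\rangle,\qquad r(\pm\ell)=\langle(1\pm\cos\theta)\,s(\ell\cos\theta)\rangle.\tag{15}$$

Apply $*$ to (11), and then use (11) again. This gives $f=\bar S(S(f)+N)+N^*$. Since $S'=1+o(1)$ within $O(\alpha)$ of $a$,

$$N+N^*=-E(f)+o(\|N\|).$$

Applying $\mathcal P$, with $f=a+\alpha(\zeta+1/\zeta)+o(\alpha)$, we obtain

$$N=2\sum h_k\zeta^{-k}+o(\alpha\varepsilon).\tag{16}$$

Two boundary points with the same real part lie at angles $\pm\theta+o(1)$ and differ by $2ih$. Subtracting (11) at these points gives

$$h=\ell\sin\theta\;r(\ell\cos\theta)+o(\alpha\varepsilon).\tag{17}$$

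This holds even if the midline of the neck bends by much more than its thickness.

By Rouché's theorem, $D$ has simple zeros $\zeta_\pm=e^{i\theta_\pm}$ near $\pm1$. They lie inside the unit circle, so $d_\pm=\operatorname{Im}\theta_\pm>0$. The radii of curvature of the two ends are $\simeq\ell d_\pm^2$.

Write $w(\theta)=f(e^{i\theta})$ and $\tilde w(\theta)=f^*(e^{i\theta})$. Since $w_\theta(\theta_+)=0$, Eq. (11) gives $N_\theta=\tilde w_\theta$ at $\theta_+$. But $\tilde w_\theta$ vanishes at $\bar\theta_+$, and $\tilde w_{\theta\theta}\simeq-\ell$ nearby. Hence

$$N_\theta(\theta_+)\simeq-2i\ell d_+.\tag{18}$$

Comparing with (16), and treating the other end in the same way, we find

$$d_\pm=r(\pm\ell)+o(\varepsilon).\tag{19}$$

Finally, $|D(\omega)|\simeq\alpha|\omega-\zeta_+||\omega-\zeta_-|$ uniformly on the circle. Put $L_\pm=\ln(1/d_\pm)$, which tend to infinity. Then for any $g\in C^1$,

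$$2\pi\alpha\langle g/|D|\rangle=\sum_\pm g(\operatorname{Re}\theta_\pm)L_\pm(1+o(1))+O(\|g\|_{C^1}).\tag{20}$$

#### 5. Selection of the class

Define $X_\pm=(2\gamma/\pi)\int_0^\tau L_\pm\,d\tau'$. By (7) and (20),

$$a\pm\ell=\pm X_\pm+o(\alpha),\qquad \tau=o(\alpha).$$

In particular $\operatorname{Im}a=o(\alpha)$, so (14) implies (H) with real $s$. Equations (15) and (19) become

$$0<d_\pm=\Pi\tau-BM_\pm+o(\varepsilon),\qquad M_\pm=\langle(1\pm\cos\theta)y^p\rangle,\tag{21}$$

where $2y=X_+-X_-+(X_++X_-)\cos\theta$. An integration by parts gives

$$M_+-M_-=p(X_++X_-)\langle y^{p-1}\sin^2\theta\rangle.\tag{22}$$

This is at least $c\alpha^p$ for odd $p$. For even $p$ it has the sign of $X_+-X_-$.

If $B\alpha^p=o(\tau)$, then $r\simeq\Pi\tau$ and $L_\pm\simeq\ln(1/\tau)$. This is the logarithmic class, and it includes the case $B=0$.

For $p\ge2$ put $U_\pm=X_\pm/\tau^{1/p}$. Whenever $d_\pm\ge c\tau$,

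$$\frac{dU_\pm}{d\ln(1/\tau)}=\frac{U_\pm}p-\frac{2\gamma}\pi\tau^{1-1/p}L_\pm=\frac{U_\pm}p-o(1).\tag{23}$$

We use this through a *crossing rule*. Let $U\ge0$ be locally Lipschitz, with $\limsup U\le U^0$. Suppose that, for every $\delta>0$, it obeys (23) almost everywhere while $\delta\le U\le U^0-\delta$. At late times it can cross this interval only upward, and it cannot stay inside. Hence $U\to0$ or $U\to U^0$.

For $B>0$, define

$$U_1^p=\frac{(p+1)\Pi}{(2p+1)Bc_p},\qquad U_2^p=\frac{\Pi}{Bc_{p/2}}\quad(p\text{ even}).$$

These are the values of $U_+$ at which $\Pi\tau-BM_+$ vanishes, for $U_-=0$ and $U_-=U_+$ respectively. There are three cases.

*Even $p$, $B<0$.* Here $d_\pm\ge c\varepsilon$, so $\alpha=O(\tau\ln(1/\tau))$. The class is logarithmic.

*Odd $p$.* Rotating by $\pi$ if necessary, take $B>0$. Equations (21) and (22) give both $d_-\ge c\alpha^p-o(\varepsilon)$ and $d_-\ge\Pi\tau-C\alpha^p-o(\varepsilon)$. Hence $d_-\ge c\varepsilon$.

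Suppose $p=1$. Since $d_+\le C\varepsilon$, we have $L_-\le L_++C$, and so $X_-\le X_++o(\alpha)$. Then $M_+=(3X_+-X_-)/4\ge c\alpha$, which contradicts (21). Thus $p=1$ never occurs.

For $p\ge3$ we have $X_-=O(\tau\ln(1/\tau))$, so $U_-\to0$. Positivity of $d_+$ then bounds $U_+$, and

$$d_+/\tau=\Pi\left[1-(U_+/U_1)^p\right]+o(1).\tag{24}$$

The crossing rule gives $U_+\to0$ or $U_+\to U_1$.

*Even $p$, $B>0$.* The binomial expansion gives $\langle y^p\rangle\ge c_{p/2}[(X_++X_-)/2]^p$. Adding the two relations (21), we get $\varepsilon=O(\tau)$ and $U_++U_-\le2U_2+o(1)$.

Consider the compact set of pairs $(U_+,U_-)$ for which $\delta\le\min U_\pm\le U_2-\delta$ and both numbers $\Pi-BM_\pm/\tau$ are nonnegative. The number belonging to the smaller $U$ is strictly positive there. This follows from (22) if $U_+\ne U_-$, and from $U_\pm<U_2$ otherwise. By compactness, that end has $d\ge c\tau$ at late times, so the crossing rule applies to $\min U_\pm$.

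If the minimum tends to $U_2$, both $U_\pm$ do. If it tends to zero, (24) holds for the end with the larger $U$, and the maximum tends to $0$ or $U_1$. In the latter case continuity prevents the two ends from exchanging roles.

Up to exchanging the ends, the possible limits of $(U_+,U_-)$ are therefore $(0,0)$, $(U_1,0)$ and $(U_2,U_2)$. These give the three widths in Theorem 1. At position $y'$ along the neck, (15) gives

$$r=\Pi\tau-\frac B{p+1}\sum_{j=0}^p(y')^{p-j}\langle y^j\rangle+o(\tau).$$

In the one-sided case $\langle y^j\rangle\simeq c_j(2\ell)^j$. In the two-sided case $\langle y^{2j}\rangle\simeq c_j\ell^{2j}$, and the odd moments are negligible. With $\sum_{j\le k}c_j=(2k+1)c_k$ and (17), this proves (2) and the table.

#### 6. The sharp ends

Assume (H) with real $s$ and $\varepsilon=O(\alpha^2)$. We claim that

$$\dot d_+=-\Pi-\frac{3\gamma}\pi\left[r'(\ell)+o(\varepsilon/\alpha)\right]L_++O(d_+L_-/\alpha)+o(1).\tag{25}$$

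A symmetric equation holds at the other end.

To derive (25), put $\Phi(\zeta,\omega)=[D(\zeta)-D(\omega)](\zeta+\omega)/(\zeta-\omega)$. Then $DI=\langle\Phi/|D|\rangle+\langle n\rangle+2\mathcal Pn$. The term $\mathcal Pn$ cancels between (6) and (12), leaving

$$f_t=-\gamma\langle\Phi/|D|\rangle-\gamma\langle n\rangle-P\alpha\zeta+\alpha(Pb_1-2\bar G)/\zeta+O(\alpha^2).$$

This equation continues inside the unit circle. Differentiating $D(\zeta_+,t)=0$ gives $\dot d_+=\operatorname{Re}(f_t'/D')$ at $\zeta_+$. Hence

$$\dot d_+=-\Pi-\gamma\Big\langle\frac{\operatorname{Re}\kappa}{|D|}\Big\rangle+o(1),\qquad \kappa(\omega)=\frac{\Phi_\zeta(\zeta_+,\omega)}{D'(\zeta_+)}.$$

We need three facts about $\kappa$.

First, $\kappa(\zeta_-)=(\zeta_++\zeta_-)/(\zeta_+-\zeta_-)$, whose real part is $O(d_++d_-)$.

Second, substituting $D=\alpha(\zeta-b_1/\zeta-2b_2/\zeta^2)+O(\alpha^3)$ gives $\kappa=-b_2(1+2/\omega)+o(\alpha)$. The first fact then forces $\operatorname{Re}b_2=o(\alpha)$. On the circle, therefore, $\operatorname{Re}\kappa=-2\operatorname{Im}b_2\sin\theta+o(\alpha)$.

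Third, $i\kappa(\zeta_+)=w_{\theta\theta\theta}/w_{\theta\theta}$ at $\theta_+$. Differentiating (11) at this point, where $w_\theta=0$, and using (16), we get

$$\frac{\tilde w_{\theta\theta\theta}}{\tilde w_{\theta\theta}}-\frac{w_{\theta\theta\theta}}{w_{\theta\theta}}=\frac{N_{\theta\theta\theta}}{w_{\theta\theta}}+o(\varepsilon)=-2i\left[r(\ell)+3\ell r'(\ell)\right]+o(\varepsilon).$$

The first ratio is the conjugate of the second up to $O(d_+)$. With (19), this gives $\operatorname{Re}\kappa(\zeta_+)=3\ell r'(\ell)+O(d_+)+o(\varepsilon)$.

Now subtract from $\operatorname{Re}\kappa$ the function $g=g_0+g_1\cos\theta$ that agrees with it at the two angles $\operatorname{Re}\theta_\pm$. Its coefficients are $O(\varepsilon)$. The remainder divided by $|D|$ is bounded and asymptotically odd in $\theta$, so its mean is $o(1)$. Applying (20) to $g$, and noting that $d_\pm L_\pm=o(\alpha)$, proves (25).

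*Trapping.* Suppose further that $\varepsilon\asymp\alpha^p$ and $-r'(\ell)\asymp\alpha^{p-1}$. Put $\Lambda_\pm=\alpha^{p-1}L_\pm$. While $\Lambda_+\asymp1$ and $\Lambda_-$ is bounded, $d_+$ is exponentially small, and

$$\dot\Lambda_+=-\alpha^{p-1}\dot d_+/d_++O(\alpha^{-p}).$$

By (25), for a large fixed $C_0$, $\Lambda_+$ is pushed strictly inward at both ends of the interval

$$1/C_0\le\Lambda_+\le C_0.\tag{26}$$

Every zipper enters this trap. Indeed $X_\pm=O(\alpha)$ and $\tau\asymp\alpha^p$, so $\max\Lambda_\pm\le C_0$ at arbitrarily late times, and this bound persists. A sharp end has $X\asymp\alpha$, so its $\Lambda$ also exceeds $1/C_0$ at arbitrarily late times.

For a zipper, $r'(\ell)/\alpha^{p-1}$ converges. Inside the trap, $\Lambda$ is driven at an exponentially large rate toward the value that makes the limiting right-hand side of (25) vanish. So $\Lambda$ converges, and the definition of $X$ gives $(2\gamma/\pi)L\simeq X/(p\tau)$. Since $\ln(\ell/\rho_{\rm tip})\simeq2L$, this completes the proof of Theorem 1. ∎

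*Absence of contact.* Suppose that each sharp end satisfies the trapping hypotheses and (26), and that $r/\varepsilon$ is bounded below by a positive constant outside any fixed neighborhood of the sharp ends. We show that the boundary is simple.

If $w(\theta_1)=w(\theta_2)$ at distinct points of the circle, then $N$ also agrees at them, by (11). The divided difference of $f$ gives $\theta_2=-\theta_1+o(1)$. That of $N$ then gives $r(\ell\cos\theta_1)=o(\varepsilon)$. So both points approach a sharp end, say $\theta_+$.

Choose the local coordinate $\xi\simeq\theta-\theta_+$ in which $w-w(\theta_+)=-\alpha\xi^2$. The two points are $\pm\xi$. By (16) and (18), the condition $N(\xi)=N(-\xi)$ gives

$$\xi^2\simeq\frac{2d_+}{\ell r'(\ell)}<0.$$

Thus $\xi$ is nearly imaginary and $|\xi|\gg d_+$. This contradicts $\operatorname{Im}(\theta_1-\theta_+)=-d_+$.

#### 7. Stability and existence

*Proof of Theorem 2(b).* Take a solution of type (3) and a late time $t_0$. By continuous dependence, nearby solutions of degree at most $k_0$ have both $\Lambda_\pm$ in the trap at $t_0$. They also obey (10) with a common constant. Below, $o(\cdot)$ refers to taking $t_0$ later and the neighborhood smaller.

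The remaining lifetime is $O(\alpha(t_0))$ and $S_t$ is bounded. So $b_1=1+o(1)$ and $\sigma''=-2B+o(1)$ near the neck from then on. Hence (H) holds with

$$s=s_0+s_1v-Bv^2,\qquad\varepsilon=|s_0|+\alpha|s_1|+\alpha^2,$$

where $s_0$ and $s_1$ may be complex.

While both ends are trapped, (19) gives $s_0\pm s_1\ell/2-B\ell^2/2=o(\varepsilon)$. Thus $\varepsilon\asymp\alpha^2$, and we may take $s=B(\ell^2/2-v^2)$, for which $r=B(\ell^2-v^2)/3$. The trap therefore persists and excludes cusps, and there is no contact. The solution continues until $\alpha=0$, with $X_\pm\asymp\tau^{1/2}$. By Theorem 1 it is of type (3).

In the elliptic class, boundedness of $S_t$ keeps $|b_1|$ away from $1$ for nearby solutions. By (10), their boundaries stay smooth and simple until $\alpha=0$. ∎

*Proof of Theorem 2(a).* Theorem 3, proved below, supplies the elliptic and logarithmic classes. For the zippers, take real maps of degree $p+1$. Then $S$ is a real polynomial, and we write

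$$\tfrac12(1-S')=\sum_{j=0}^p\sigma_j(w-y_0)^j,\qquad u_j=\sigma_j\alpha^{j-p}.$$

For a one-sided zipper let $y_0=a-\ell$. For a two-sided zipper take $f$ odd and $y_0=0$, so that only even $j$ occur. The evolution preserves these symmetries. Near the neck, $\sigma=\frac12(1-S')+o(\varepsilon)$ with $\varepsilon=\sum|\sigma_j|\alpha^j$.

Fix a small $\delta$, and then a much smaller initial $\alpha$. Start with $\sigma_p=-1$, with $\Lambda_+=1$, and with $(u_j)_{0<j<p}$ anywhere in the cube $|u_j|\le\delta$. The positive powers of (11) and the prescribed $d_+$ determine the $b_k$ and $\sigma_0$ continuously. This follows from the implicit function theorem at the straight slit, where $\partial d_+/\partial\sigma_0=1$.

Suppose $u$ stays in the cube and (26) holds. Then $S$ has bounded coefficients, so (11) gives (10), $S_t$ is bounded, and $\sigma_p=-1+o(1)$. Equation (19) fixes $\sigma_0$, and $r/\alpha^p$ is within $O(\delta)$ of the polynomial belonging to the desired zipper. That polynomial has simple zeros at its sharp ends and is positive elsewhere on the neck. Hence the boundary is simple and (26) persists.

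In the one-sided case $d_-\asymp\alpha^p$, so $L_-=o(L_+)$. In both cases, therefore, $\dot y_0=o(\dot\alpha)$ and $-\dot\alpha\asymp\alpha^{1-p}$. From $\dot\sigma_j=(j+1)\sigma_{j+1}\dot y_0+O(1)$ we obtain

$$\frac{du_j}{d\ln(1/\alpha)}=(p-j)u_j+o(1),\qquad0<j<p.$$

Every face of the cube is thus crossed strictly outward. If all orbits left the cube, the exit map would retract it continuously onto its boundary, which is impossible (Ważewski's argument). For the two-sided zipper with $p=2$ the cube is a point and no selection is needed.

Some orbit therefore remains until $\alpha=0$. It has $\alpha\asymp\tau^{1/p}$ and the desired number of sharp ends, so Theorem 1 identifies its class. ∎

#### 8. Sheets of finite width

*Proof of Theorem 3.* If the neck tends to a segment, then $\alpha$ has a positive limit and $|b_1|\to1$, by Carathéodory's convergence theorem. The area theorem gives $\sum_{k\ge2}k|b_k|^2\to0$. Hence, for $k\ge2$,

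$$q_k=\alpha^2\Big(\bar b_k-\sum_{j\ge1}jb_j\bar b_{k+j+1}\Big)\to0.$$

Fix $t_0>0$. By (9), the series $Q_2=\sum_{k\ge2}q_k(t_0)\zeta^k$ converges in a disc of radius greater than one. In (9) we may replace $Q$ by $Q_2$ and move the contour outside the unit circle.

Since $\lambda$ is bounded, a subsequence of $\chi_{t_0,t}$ converges to a univalent map $\chi$. Then $\oint\chi^{-k-1}Q_2\,d\zeta=0$ for every $k\ge2$. By Runge's theorem, polynomials in $1/\chi$ approximate $\chi^3\zeta^{-k-1}$ uniformly on the contour. Thus $q_k(t_0)=0$ for all $k\ge2$. Since $f^*=Q/f'$, also $b_k(t_0)=0$ for $k\ge2$, and the neck is an ellipse.

For an ellipse with $G=0$, Eqs. (7) and (8) give

$$\dot m=2Pm,\qquad\dot\alpha=-P\alpha-(2\gamma/\pi)K(m).$$

With $e=2\alpha\sqrt m$ we get $de/dm=-2\gamma K(m)/(\pi P\sqrt m)$, which is (4). The sign of $\ell_c$ decides whether $m=1$ or $e=0$ is reached first. When $\ell_c\ge0$ we have $1-m\simeq2P\tau$. For $\ell_c>0$ the thickness is then $2\alpha(1-m)\simeq2P\ell_c\tau$. For $\ell_c=0$, Eq. (4) gives $e\simeq(2\gamma/\pi)\tau\ln(1/\tau)$. ∎

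## II. DISCUSSION

The closest earlier work is that of Hopper [10], Tanveer and Vasconcelos [11], and Crowdy and Siegel [12]. The conformal formulation, the finite-degree and elliptical solutions, and the use of a Cauchy transform come from them. Related moment equations appear in [14]. Moving cusps at small surface tension were studied for drops under suction [15]. The exponential law for the tip radius is that of Jeong and Moffatt [16], obtained here for an accelerating tip. The exponent $3/2$ at a sharp end is familiar from smoothly closing cracks [17], and elliptical collapse has a counterpart in Darcy flow [18]. The contribution of the present paper is the exhaustive list of point closures, with the existence, stability and rigidity results.

The mechanism differs from that of [6], whose equations are $h_t+(hv)_z=0$ and $\eta_av_{zz}=-\gamma h_{zzz}$. Here $z$ is the height, and $v$ and $\eta_a$ are the velocity and viscosity of the air. Two integrations give $v=-(\gamma/\eta_a)h_z+A(t)z+A_0(t)$, so the minimum thickness obeys $\dot h_m\ge-Ah_m$. That model can close in finite time only if the undetermined stretching rate $A$ is unbounded. Theorem 3 yields a sheet of finite width that thins linearly under a bounded stress. It also shows that this law can hold across the whole width, up to closure, only for an exact ellipse. The threshold (4) favors sheets for wide necks, which is the trend reported in [7].

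The results have the following limits.

- They concern the planar problem. Applying them to a three-dimensional neck requires slenderness, and they do not explain the vertical profile measured in [6].
- A neck may touch itself before its area vanishes [11]. Theorem 1 classifies point closures only.
- Stability is proved within each finite-degree family. The logarithmic class and the zippers other than (3) were constructed by tuning parameters. We expect them to be unstable but have not proved it.
- In real fluids, air viscosity eventually limits the sharpness of a tip [19], so the zipper laws would hold over an intermediate range of times.

In summary, every smooth planar neck that shrinks to a point under compression does so self-similarly, in one of the classes of Theorem 1. Besides the ellipse, there is a stable flat closure with width $\tau^{1/2}$, thickness $\tau^{3/2}$ and profile $(1-Y^2)^{3/2}$. Simultaneous front and side views of a closing air sheet could test these laws.
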